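\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cla}{\stackrel{\mathcal D}{\longrightarrow}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Local Averages and Empirical Processes of\\ Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the empirical process invariance principle of Dehling, Durieu and Voln\'y, whose dependence assumptions concern Lipschitz functions of the data only. The average of the empirical process over an interval is a normalized partial sum of a Lipschitz function, so that both assumptions are statements about averages. Tightness follows from a single estimate for the averages over adjacent intervals, and the limit is identified by its own averages. We also show in which sense the covariance series of the limit converges.
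\end{abstract}

\section{Introduction}

Consider a stationary sequence $(X_i)_{i\ge0}$ of real random variables with common distribution function $F$. Its empirical distribution function and its empirical process are
\[
 F_n(t)=\frac1n\sum_{i=1}^n1_{\{X_i\le t\}},\qquad
 U_n(t)=\sqrt n\,(F_n(t)-F(t)),\qquad -\infty\le t\le\infty .
\]
We view $U_n$ as a random element of the Skorohod space $D[-\infty,\infty]$, which an increasing homeomorphism of the parameter set identifies with $D[0,1]$. Note that $U_n(\pm\infty)=0$.

\medskip

Weak convergence of $U_n$ was proved by Donsker \cite{Don52} for independent data and by Billingsley \cite{Bil68} for functionals of $\phi$-mixing sequences. The classical arguments need moment bounds for sums of indicator functions. For Markov chains and dynamical systems, however, spectral methods often give information on Lipschitz functions only; see Hennion and Herv\'e \cite{HenHer01} and Durieu \cite{Dur08}. Dehling, Durieu and Voln\'y \cite{DDV09} showed that this information is enough. Their method was extended to random vectors by Dehling and Durieu \cite{DehDur11} and Durieu and Tusche \cite{DurTus14}, and to classes of functions by Dehling, Durieu and Tusche \cite{DDT14a}. A different tightness criterion, applied to torus automorphisms, is due to Dedecker, Merlev\`ede and P\`ene \cite{DMP13}.

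\medskip

The proof in \cite{DDV09} links each indicator function to a coarse approximation by an increasing chain of Lipschitz functions. It closes the chain with an upper bracket and bounds a tail probability for every link. An abstract approximation theorem then produces the limit. Two further arguments give the continuity of the limit and reduce unbounded data to bounded data. The proofs in \cite{DehDur11,DurTus14} avoid this last reduction, but retain the chain and the approximation theorem.

\medskip

Our starting point is that the average of $U_n$ over an interval is exactly a normalized partial sum of a Lipschitz function. The average over an interval lies between the averages over its two parts. By monotonicity of $F_n$, the values of $U_n$ on a short interval lie, up to a small error, between the averages over its two neighbours. Hence the largest difference between adjacent averages controls everything, and the moment assumption is used only once. A geometric sum over dyadic scales remains, but no ordered chain of functions has to be built. The resulting bound gives tightness and continuity together, on the whole line. The approximation theorem is not needed either, because a continuous process is determined by its averages.

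\medskip

Several ingredients are borrowed. The piecewise linear functions, the dyadic quantile grid and the truncation near the scale $n^{-1/2}$ come from \cite{DDV09}, and the treatment of the two unbounded intervals corresponds to a convention in \cite{DehDur11}. The use of monotonicity on the finest scale is classical \cite[Section 22]{Bil68}, as is the summation of $L^p$-norms of maxima; see e.g.\ Andrews and Pollard \cite{AndPol94}. Controlling a function through its averages is the idea of Campanato's criterion \cite{Cam63}. Oliveira and Suquet \cite{OliSuq95} used the Haar basis to prove tightness of empirical processes in $L^2$. Our identity (\ref{eq:fubini}) is a case of the integration by parts with which Radulovi\'c and Wegkamp \cite{RadWeg18} pass in the opposite direction, from $U_n$ to functions of the data.

\medskip

The two assumptions of \cite{DDV09} are as follows.

\begin{enumerate}
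\item Every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:clt}
 \frac1{\sqrt n}\sum_{i=1}^n\{f(X_i)-Ef(X_0)\}\cla N(0,\sigma_f^2),
\end{equation}
with $\sigma_f^2={\rm Var}\,f(X_0)+2\sum_{i\ge1}\Cov(f(X_0),f(X_i))$.

\item There are $C>0$ and integers $\alpha,\beta\ge0$ such that, for all $n\ge1$ and all bounded Lipschitz $f$ with $Ef(X_0)=0$,
\begin{equation}\label{eq:moment}
\begin{split}
 E\Big(\sum_{i=1}^nf(X_i)\Big)^4\le Cm_f^3\Big(&n\,\|f(X_0)\|_1\log^\alpha(1+\|f\|)\\
 &+n^2\|f(X_0)\|_1^2\log^\beta(1+\|f\|)\Big).
\end{split}
\end{equation}
Here $m_f=\max\{1,\sup|f|\}$, and $\|f\|$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$.
\end{enumerate}

We write $\omega_f(\delta)=\sup_{|s-t|<\delta}|f(s)-f(t)|$ for the modulus of continuity of $f$, and put
\[
 c_k(s,t)=\Cov(1_{\{X_0\le s\}},1_{\{X_k\le t\}}),\qquad k\ge0 .
\]

\begin{theorem}[Dehling, Durieu and Voln\'y]\label{thm1}
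Suppose that the stationary sequence $(X_i)_{i\ge0}$ satisfies (\ref{eq:clt}) and (\ref{eq:moment}), and that for some $D>0$ and $\gamma>\max\{\alpha/2,\beta\}$,
\begin{equation}\label{eq:modulus}
 \omega_F(\delta)\le D|\log\delta|^{-\gamma},\qquad 0<\delta<1 .
\end{equation}
Then $U_n\cla W$ in $D[-\infty,\infty]$, where $W$ is a centered Gaussian process with almost surely continuous paths. For all $s,t\in\R$,
\begin{equation}\label{eq:cesaro}
 EW(s)W(t)=c_0(s,t)+\lim_{n\to\infty}\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\big(c_k(s,t)+c_k(t,s)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:series}
 EW(s)W(t)=c_0(s,t)+\sum_{k=1}^\infty c_k(s,t)+\sum_{k=1}^\infty c_k(t,s)
\end{equation}
whenever these series converge.
\end{theorem}

\begin{remark}
In \cite{DDV09} the covariance is stated in the form (\ref{eq:series}), without a discussion of convergence. The assumptions do not imply that the series converge (Proposition \ref{prop:example}), so in general that formula has to be read as the Ces\`aro sum (\ref{eq:cesaro}). For covariance formulas under additional assumptions, see \cite{DDT14b}.
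\end{remark}

\begin{remark}
Since $W$ is continuous, convergence in $D(\R)$ follows by restriction. Ergodicity, which is assumed in \cite{DDV09}, is not needed.
\end{remark}

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:examples} concerns the convergence of the series in (\ref{eq:series}) and is not used in the proof.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

From now on $C$ denotes a constant that may change from line to line, but does not depend on $n$ or on the order of the cells defined below.

\subsection{Averages of the empirical process}

Let $I\subset[-\infty,\infty]$ be a closed interval of length $|I|>0$ with at least one finite end point. Let $\lambda_I$ be the uniform distribution on $I$ if $I$ is bounded, and the unit mass at its infinite end point otherwise. With $\varphi_I(x)=\lambda_I([x,\infty])$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
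 A_n(I):=\int U_n\,d\lambda_I=\frac1{\sqrt n}\sum_{i=1}^n\{\varphi_I(X_i)-E\varphi_I(X_0)\}.
\end{equation}
The function $\varphi_I:\R\to[0,1]$ equals $1$ to the left of $I$ and $0$ to the right of $I$. Its Lipschitz constant is $1/|I|$, where $1/\infty=0$.

By (\ref{eq:modulus}), $F$ is continuous. Put $q(u)=\min\{t:F(t)=u\}$ for $0<u<1$, and $q(0)=-\infty$, $q(1)=\infty$. The \emph{cells of order} $k\ge1$ are the intervals
\[
 \big[q((j-1)2^{-k}),\,q(j2^{-k})\big],\qquad 1\le j\le2^k .
\]
Each has probability $2^{-k}$ and is the union of two adjacent cells of order $k+1$. If such a cell $I$ has $|I|<\delta<1$, then $2^{-k}\le D|\log\delta|^{-\gamma}$ by (\ref{eq:modulus}). Hence every cell of order $k$ satisfies
\begin{equation}\label{eq:length}
 1/|I|\le\exp\big((D2^k)^{1/\gamma}\big).
\end{equation}
Suppressing the dependence on $n$, we define
\[
 \Delta_k=\max_{I,J\text{ adjacent}}|A_n(I)-A_n(J)|,\qquad
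 R_k=\max_I\,\sup_{t\in I}|U_n(t)-A_n(I)|,
\]
where $I$ and $J$ run through the cells of order $k$.

\begin{lemma}\label{lem:path}
For all $n,k\ge1$,
\[
 R_k\le\Delta_{k+1}+R_{k+1}\qquad\text{and}\qquad R_k\le\Delta_k+2\sqrt n\,2^{-k}.
\]
\end{lemma}

{\em Proof.}
Let $I$ be a cell of order $k$, made up of the cells $I'$ and $I''$ of order $k+1$. Then $\lambda_I$ is a convex combination of $\lambda_{I'}$ and $\lambda_{I''}$; if $I$ is unbounded, it equals one of them. So $A_n(I)$ is within $\Delta_{k+1}$ of both $A_n(I')$ and $A_n(I'')$, which proves the first inequality.

Now let $t\in I$. Let $J$ be the right neighbour of $I$, or $J=I$ if $I$ is the last cell. In both cases $\lambda_J$ is carried by points $s\ge t$ with $F(s)-F(t)\le2\cdot2^{-k}$. For such $s$ we have $U_n(t)\le U_n(s)+2\sqrt n\,2^{-k}$, because $F_n$ is nondecreasing. Averaging over $s$ gives
\[
 U_n(t)\le A_n(J)+2\sqrt n\,2^{-k}\le A_n(I)+\Delta_k+2\sqrt n\,2^{-k}.
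\]
The left neighbour gives the corresponding lower bound. \hfill$\Box$

\begin{proposition}\label{prop:main}
Let $\theta=1-\max\{\alpha/2,\beta\}/\gamma\in(0,1]$. Then
\[
 \|R_k\|_4\le C\,2^{-k\theta/4}\qquad\text{for all $k\ge1$ and $n\ge4^k$.}
\]
\end{proposition}

{\em Proof.}
Let $K$ be the largest integer with $2^{K(2-\theta)}\le n$, so that $K\ge k$. Take adjacent cells $I,J$ of order $l\le K$, with $I$ on the left. The function $g=\varphi_J-\varphi_I$ has values in $[0,1]$ and vanishes outside $I\cup J$. By this and (\ref{eq:length}), $f=g-Eg(X_0)$ satisfies
\[
 m_f=1,\qquad\|f(X_0)\|_1\le4\cdot2^{-l},\qquad\log(1+\|f\|)\le C\,2^{l/\gamma}.
\]
We bound the maximum in $\Delta_l^4$ by the sum over the $2^l-1$ pairs, and apply (\ref{eq:fubini}) and (\ref{eq:moment}). This gives
\[
 E\Delta_l^4\le C\,2^l\big(n^{-1}2^{-l}2^{l\alpha/\gamma}+2^{-2l}2^{l\beta/\gamma}\big)\le C\,2^{-l\theta},
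\]
since $n^{-1}\le2^{-l(2-\theta)}$, $\alpha/\gamma\le2-2\theta$ and $\beta/\gamma\le1-\theta$.

Now use the first inequality of Lemma \ref{lem:path} at the orders $k,\dots,K-1$ and the second at the order $K$. Maximality of $K$ gives $\sqrt n\,2^{-K}\le2\cdot2^{-K\theta/2}$, and therefore
\[
 \|R_k\|_4\le\sum_{l=k+1}^K\|\Delta_l\|_4+\|\Delta_K\|_4+4\cdot2^{-K\theta/2}\le C\,2^{-k\theta/4}.
\]
\hfill$\Box$

\subsection{The limit process}

{\em Tightness.}
We use the Arzel\`a--Ascoli criterion in the following form (Theorems 15.5 and 6.1 of \cite{Bil68}). Let $Y_n$ be random elements of $D[0,1]$ with $Y_n(0)=0$ and
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}P(\omega_{Y_n}(\delta)\ge\varepsilon)=0\qquad\text{for all }\varepsilon>0 .
\]
Then every subsequence of $(Y_n)$ has a further subsequence that converges in distribution to a process with continuous paths.

Identify $[-\infty,\infty]$ with $[0,1]$, fix $k$, and let $\delta$ be smaller than the length of every cell of order $k$. Two points at distance less than $\delta$ lie in one cell or in two cells with a common end point. So $\omega_{U_n}(\delta)\le4R_k$, and the criterion applies by Proposition \ref{prop:main} and Markov's inequality.

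\medskip

{\em Identification of the limit.}
Let $W$ be the limit of a subsequence of $(U_n)$. Given real numbers $a_1,\dots,a_d$, $t_1,\dots,t_d$ and $h>0$, put
\[
 L_h(x)=\sum_{j=1}^d\frac{a_j}h\int_{t_j}^{t_j+h}x(t)\,dt .
\]
This functional is continuous on $D[-\infty,\infty]$, since Skorohod convergence implies bounded convergence almost everywhere. By (\ref{eq:fubini}), $L_h(U_n)$ is the sum in (\ref{eq:clt}) for the Lipschitz function $f=\sum_ja_j\varphi_{[t_j,t_j+h]}$. Hence $L_h(W)$ has the law $N(0,\sigma_f^2)$, whatever the subsequence.

As $h\to0$, continuity of $W$ gives $L_h(W)\to\sum_ja_jW(t_j)$ almost surely. So this variable, too, has a centered normal law that does not depend on the subsequence. Thus all subsequential limits have the same centered Gaussian law, and $U_n\cla W$.

\medskip

{\em The covariance.}
Both cells of order $1$ are unbounded, so their averages vanish and $R_1=\sup_t|U_n(t)|$. By Proposition \ref{prop:main}, the products $U_n(s)U_n(t)$ are bounded in $L^2$. They converge in distribution to $W(s)W(t)$, and consequently $EU_n(s)U_n(t)\to EW(s)W(t)$. By stationarity,
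\[
 EU_n(s)U_n(t)=c_0(s,t)+\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\big(c_k(s,t)+c_k(t,s)\big).
\]
This proves (\ref{eq:cesaro}). The Ces\`aro sum of a convergent series is its ordinary sum, which gives (\ref{eq:series}) and completes the proof of Theorem \ref{thm1}. \hfill$\Box$

\section{Examples}\label{sec:examples}

\subsection*{Exponential decay of correlations}

Suppose that $\gamma>1$ and that, for some $0<r<1$ and all bounded Lipschitz $f,g$,
\[
 |\Cov(f(X_0),g(X_k))|\le Cr^k\|f\|\,\|g\| .
\]
This is the case for the geometrically ergodic Markov chains of \cite[Section 4]{DDV09}, where $\gamma>2$. Replace the indicators in $c_k(s,t)$ by $\varphi_{[s,s+h]}$ and $\varphi_{[t,t+h]}$, with $h=r^{k/4}$. By (\ref{eq:modulus}) the error is $O(k^{-\gamma})$, so that $c_k(s,t)=O(r^{k/2}+k^{-\gamma})$. Thus (\ref{eq:series}) holds with absolutely convergent series.

\subsection*{A divergent covariance series}

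The following construction adapts Fej\'er's example of a continuous function with a divergent Fourier series; see \cite[Chapter VIII]{Zyg59}.

\begin{proposition}\label{prop:example}
There is a stationary ergodic sequence, uniformly distributed on $[-1,1]$, which satisfies (\ref{eq:clt}) and (\ref{eq:moment}) with $\alpha=\beta=0$, and for which $\sum_kc_k(0,0)$ diverges.
\end{proposition}

{\em Proof.}
The sums $\sum_{l=1}^Nl^{-1}\sin lx$ are bounded uniformly in $N$ and $x$ \cite[Chapter II]{Zyg59}. Choose $\kappa>0$ such that their absolute values are at most $1/(4\kappa)$. For $j\ge1$ let $N_j=2^{4^j}$, and define an even function $\rho_j$ on $\Z$ by
\[
 \rho_j(0)=1,\qquad\rho_j(2N_j\mp l)=\pm\kappa/l\quad(1\le l\le N_j),
\]
and $\rho_j(k)=0$ for all other $k>0$. Then
\begin{equation}\label{eq:spectral}
 \sum_{k\in\Z}\rho_j(k)e^{ikx}=1+4\kappa\sin(2N_jx)\sum_{l=1}^{N_j}\frac{\sin lx}l\in[0,2].
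\end{equation}
So there are independent centered stationary Gaussian sequences $(G_{j,k})_k$ with covariance functions $\rho_j$. Let $\mathcal G$ be the $\sigma$-field they generate, and let $B_j=(2^{-j},2^{1-j}]$. Given $\mathcal G$, let the $X_k$ be independent, where $X_k$ has density $\frac12(1\pm\sin G_{j,k})$ on $\pm B_j$ for each $j$. This sequence is stationary and uniformly distributed on $[-1,1]$.

For bounded measurable $f$, put $b_j=\frac12\int_{B_j}(f(x)-f(-x))\,dx$. Then $\sum_j|b_j|\le\|f(X_0)\|_1$ and
\begin{equation}\label{eq:conditional}
 E(f(X_k)\mid\mathcal G)=Ef(X_0)+\sum_jb_j\sin G_{j,k}.
\end{equation}
Since $E\sin G_{j,0}\sin G_{j,k}=e^{-1}\sinh\rho_j(k)$, it follows that
\[
 \Cov(f(X_0),f(X_k))=e^{-1}\sum_jb_j^2\sinh\rho_j(k),\qquad k\ge1 .
\]
For Lipschitz $f$ we have $b_j=O(4^{-j})$, while $\sum_k|\sinh\rho_j(k)|=O(4^j)$. So the series for $\sigma_f^2$ converges absolutely. For $f=1_{(-\infty,0]}$ we have $b_j=-2^{-j-1}$. As the intervals $[N_j,3N_j]$ are disjoint,
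\[
 \sum_{k=N_j}^{2N_j-1}c_k(0,0)\ge e^{-1}4^{-j-1}\kappa\log N_j=\frac{\kappa\log2}{4e}\qquad\text{for all }j,
\]
and $\sum_kc_k(0,0)$ diverges.

Next we prove (\ref{eq:moment}), with $\alpha=\beta=0$, for every bounded measurable $f$ with $Ef(X_0)=0$. Given $\mathcal G$, the variables $Y_k=f(X_k)-E(f(X_k)\mid\mathcal G)$ are independent and centered, with $|Y_k|\le2m_f$ and $E(|Y_k|\mid\mathcal G)\le4\|f(X_0)\|_1$. Expanding the fourth power, we get
\[
 E\Big(\sum_{k=1}^nY_k\Big)^4\le Cm_f^3\big(n\|f(X_0)\|_1+n^2\|f(X_0)\|_1^2\big).
\]
By (\ref{eq:spectral}), $\sum_{k=1}^n\sin G_{j,k}$ is a centered $\sqrt{2n}$-Lipschitz function of a standard Gaussian vector. A centered $L$-Lipschitz function of such a vector has tails at most $2\exp(-u^2/(2L^2))$ \cite[Theorem 5.6]{BLM13}, so this sum has $L^4$-norm at most $C\sqrt n$, uniformly in $j$. By (\ref{eq:conditional}),
\[
 E\Big(\sum_{k=1}^nE(f(X_k)\mid\mathcal G)\Big)^4\le Cn^2\|f(X_0)\|_1^4\le Cm_f^2n^2\|f(X_0)\|_1^2 ,
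\]
and (\ref{eq:moment}) follows.

Finally, put $X_k^{(m)}=X_k1_{\{|X_k|>2^{-m}\}}$. Its conditional law depends only on $G_{1,k},\dots,G_{m,k}$, so the sequence $(X_k^{(m)})_k$ is $3N_m$-dependent. As $|X_k-X_k^{(m)}|\le2^{-m}$, the sequence $(X_k)$ is mixing in the sense of ergodic theory, and hence ergodic. Let $f$ be Lipschitz. By the moment bound just proved, the centered and normalized sums of $f(X_k^{(m)})$ tend to those of $f(X_k)$ in $L^4$ as $m\to\infty$, uniformly in $n$. Bounded stationary sequences with a finite range of dependence satisfy the central limit theorem, with convergence of the variances \cite{HoeRob48}. So the same holds for $f(X_k)$, which is (\ref{eq:clt}). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AndPol94} D.~W.~K. Andrews and D.~Pollard. An introduction to functional central limit theorems for dependent stochastic processes. {\em Internat. Statist. Rev.} 62 (1994), 119--132.

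\bibitem{Bil68} P.~Billingsley. {\em Convergence of Probability Measures}. Wiley, New York, 1968.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Cam63} S.~Campanato. Propriet\`a di h\"olderianit\`a di alcune classi di funzioni. {\em Ann. Scuola Norm. Sup. Pisa (3)} 17 (1963), 175--188.

\bibitem{DMP13} J.~Dedecker, F.~Merlev\`ede and F.~P\`ene. Empirical central limit theorems for ergodic automorphisms of the torus. {\em ALEA} 10 (2013); arXiv:1210.3546.

\bibitem{DehDur11} H.~Dehling and O.~Durieu. Empirical processes of multidimensional systems with multiple mixing properties. {\em Stochastic Process. Appl.} 121 (2011), 1076--1096.

\bibitem{DDT14a} H.~Dehling, O.~Durieu and M.~Tusche. Approximating class approach for empirical processes of dependent sequences indexed by functions. {\em Bernoulli} 20 (2014), 1372--1403.

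\bibitem{DDT14b} H.~Dehling, O.~Durieu and M.~Tusche. A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains. {\em Electron. J. Probab.} 19 (2014); arXiv:1303.4537.

\bibitem{DDV09} H.~Dehling, O.~Durieu and D.~Voln\'y. New techniques for empirical processes of dependent data. {\em Stochastic Process. Appl.} 119 (2009), 3699--3718; arXiv:0806.2941.

\bibitem{Don52} M.~D. Donsker. Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. {\em Ann. Math. Statist.} 23 (1952), 277--281.

\bibitem{Dur08} O.~Durieu. A fourth moment inequality for functionals of stationary processes. {\em J. Appl. Probab.} 45 (2008), 1086--1096.

\bibitem{DurTus14} O.~Durieu and M.~Tusche. An empirical process central limit theorem for multidimensional dependent data. {\em J. Theoret. Probab.} 27 (2014), 249--277.

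\bibitem{HenHer01} H.~Hennion and L.~Herv\'e. {\em Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}. Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{HoeRob48} W.~Hoeffding and H.~Robbins. The central limit theorem for dependent random variables. {\em Duke Math. J.} 15 (1948), 773--780.

\bibitem{OliSuq95} P.~E. Oliveira and C.~Suquet. $L^2(0,1)$ weak convergence of the empirical process for dependent variables. In {\em Wavelets and Statistics}, Lecture Notes in Statist. 103, Springer, 1995.

\bibitem{RadWeg18} D.~Radulovi\'c and M.~Wegkamp. Weak convergence of stationary empirical processes. {\em J. Statist. Plann. Inference} 194 (2018); arXiv:1704.07873.

\bibitem{Zyg59} A.~Zygmund. {\em Trigonometric Series}, Vol.~I, 2nd edition. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
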